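\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{The Communication Cost of Optimal-Support Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $N\times N$ game has an $\eps$-correlated equilibrium supported on $O(\log^2N/\eps^4)$ action profiles, and \citet{soleymani} recently proved that this bound is optimal. We ask whether players who know only their own payoffs can reach such an equilibrium with little communication. Known protocols with polylogarithmic communication guarantee only support $(\log N)^{O(1/\eps)}$, while known algorithms with optimal support use both payoff matrices in full.

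The answer changes between two and three players. For two players and every fixed $\eps$, we give a deterministic protocol with polylogarithmic communication and support $O_\eps(\log^2N)$. A randomized version makes only $N\operatorname{polylog}N$ payoff queries. For three players and an absolute constant $\eps$, every randomized protocol with support $O(\log^2N)$ needs $\exp(\log^{\Omega(1)}N)$ bits. This holds even though such equilibria always exist and unrestricted ones can be found with polylogarithmic communication.
\end{abstract}

\section{Introduction}

A correlated equilibrium (CE) is a lottery over action profiles in which no player profits from replacing recommended actions by other actions \citep{aumann}. One reason for its importance is that players can find an approximate CE without knowing each other's payoffs. Another is that approximate CE have very short descriptions. We study whether the two advantages can be had together: \emph{can players who know only their own payoffs reach an approximate CE of optimal support with little communication?}

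The optimal support is now known. Building on the sampling method of \citet{althofer} and \citet{lmm}, \citet{bbp14,bbp17} showed that games with a fixed number of players and $N$ actions each have $\eps$-CE with support $O_\eps(\log^2N)$. \citet{soleymani} proved a matching lower bound for two players, answering a question of \citet{ko}. The upper bound is obtained by sampling from a Nash equilibrium. It gives no efficient protocol, because approximate Nash equilibria require $N^{\Omega(1)}$ bits of communication \citep{br}.

Communication is the standard measure of how quickly uncoupled players can reach an equilibrium \citep{cs,hm}. The swap-regret algorithms of \citet{pr} and \citet{ddfg} find an $\eps$-CE with $(\log N)^{O(1/\eps)}$ bits. Their support bound has the same form, so its exponent grows as $\eps$ decreases.

Very recently, \citet{chen} gave a centralized polynomial-time algorithm for two-player games whose output is a mixture of $O_\eps(1)$ product distributions. Sampling each factor then gives support $O_\eps(\log^2N)$. Their algorithm repeatedly solves a linear program built from both payoff matrices. Our first result shows that the matrices never have to be brought together.

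\begin{theorem}\label{thm:two}
For every $\eps\in(0,1)$ there are a constant $C=C(\eps)$ and a deterministic protocol that, in every $N\times N$ game, exchanges $O_\eps(\log^CN)$ bits and outputs an $\eps$-CE with support at most $C\log^2N$. The output is a mixture of at most $C$ product distributions.
\end{theorem}

By the lower bound of \citet{soleymani}, this support is optimal up to a constant factor for every sufficiently small fixed $\eps$. The protocol also reads only a vanishing fraction of the game.

\begin{corollary}\label{cor:query}
For every $\eps\in(0,1)$, an $\eps$-CE with the properties in Theorem~\ref{thm:two} can be found with probability $1-o(1)$ using $O_\eps(N\log^CN)$ payoff queries.
\end{corollary}

Our second result shows that one more player makes the task intractable.

\begin{theorem}\label{thm:three}
There are absolute constants $\eps,c>0$ such that the following holds for every $R\ge2$ and all sufficiently large $N$. Suppose a randomized protocol, in every three-player game with $N$ actions per player, outputs with probability at least $2/3$ an $\eps$-CE with support at most $R\log^2N$. Then it communicates at least
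\[
\exp\bigl((\log N)^{c/\log R}\bigr)
\]
bits in the worst case.
\end{theorem}

The accuracy $\eps$ does not depend on $R$. For large enough $R$ the required equilibria always exist, and without the support restriction polylogarithmically many bits suffice. Adding dummy players extends the theorem to any fixed number of players above three. Thus, for small fixed $\eps$, optimal support can be reached with polylogarithmic communication for two players and not for more.

Earlier hardness results for mixtures of few product distributions concern Markov and extensive-form games \citep{fgk,aksz,pr2}, or normal-form games at vanishing accuracy \citep{chen}. Their three-player arguments use only deviations that ignore the recommendation. Such deviations cannot prove Theorem~\ref{thm:three}, because multiplicative weights finds a coarse correlated equilibrium with support $O_\eps(\log N)$ using polylogarithmic communication. We use swap deviations to show that a CE of nearly optimal support has almost no room for correlation between any two players.

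Our results leave two gaps. The constant $C(\eps)$ is a tower of height $O(1/\eps)$, as in \citet{chen}, and we do not know whether this is necessary. For three players, we do not rule out an efficient protocol with support $\log^3N$.

Section~\ref{sec:overview} presents both constructions and derives the theorems from four lemmas, which are proved in Section~\ref{sec:proofs}.

\section{Preliminaries and Notation}

Let $[N]=\{1,\dots,N\}$ with $N\ge2$. We write $\Delta(S)$ for the distributions on $S$ and $e_j$ for the point mass at $j$. A distribution is \emph{$k$-uniform} if its probabilities are multiples of $1/k$. Logarithms are natural unless a base is shown, $\TV$ is total variation distance, and $I(\cdot\,;\cdot)$ is mutual information. On $\mathbb{R}^d$ we use the normalized norm $\|x\|^2=\frac1d\sum_c x_c^2$.

\paragraph{Approximate Correlated Equilibrium}
Each player $s$ has action set $[N]$ and a utility $u_s$ with values in $[0,1]$.

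\begin{definition}
The swap regret of player $s$ under a distribution $\mu$ on action profiles is
\[
\Reg_s(\mu)=\max_{\phi:[N]\to[N]}\E_{a\sim\mu}\bigl[u_s(\phi(a_s),a_{-s})-u_s(a)\bigr].
\]
We call $\mu$ an \emph{$\eps$-CE} if $\Reg_s(\mu)\le\eps$ for every $s$. Its \emph{support} is the number of profiles of positive probability.
\end{definition}

Swap regrets are nonnegative, and randomized swaps gain no more than deterministic ones. With two players we denote the payoff matrices by $U$ and $V$, and write $U(x,y)=x^\top Uy$ and $U(x,j)=U(x,e_j)$.

\paragraph{Communication Protocols}
Player $s$ initially knows only $u_s$. Messages are visible to everyone, and the output must be determined by the messages and any public randomness. Our lower bound starts from the following theorem.

\begin{theorem}[\citealp{gkp}]\label{thm:gkp}
There are constants $L\ge1$ and $\theta_0\in(0,1)$ with the following property. Two parties privately hold maps $f_1,f_2:[0,1]^d\to[0,1]^d$ that are $L$-Lipschitz for $\|\cdot\|$. Every randomized protocol that, with probability at least $2/3$, finds $x$ with $\|f_2(f_1(x))-x\|\le\theta_0$ uses $2^{\Omega(d)}$ bits.
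\end{theorem}

\section{Proof Sketch and Technical Overview}\label{sec:overview}

\subsection{Two Players: Proposals and Objections}\label{sec:two}

The algorithm of \citet{chen} maintains a finite family of row strategies. If the family supports no approximate CE, linear programming duality gives an improving successor for each member, and the successors join the family. A Ramsey argument bounds the number of expansions. We keep this outline and this use of Ramsey's theorem.

The obstacle is the dual solution. It must satisfy an inequality for every column, and each inequality adds a quantity known only to one player to a quantity known only to the other. Finding a violated inequality of this kind is in general as hard as set disjointness.

We therefore never compute or verify a dual solution. The row player \emph{guesses} the successors for all expansions at once, using no-regret learners on her own matrix. The Ramsey argument shows that some guess fails on one of constantly many columns, which the players can generate together. Each failure trains the learners, and enough failures at one expansion form an equilibrium.

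\paragraph{Parameters}
Let $w=\lceil10/\eps\rceil$ and $\delta=1/w$. Each player rounds her payoffs down to multiples of $\delta$. This changes every swap regret by at most $\delta$, so it suffices to find a $9\delta$-CE of the rounded game, which we again call $(U,V)$.

Choose $\tau$ so that every coloring of the $2w$-element subsets of $[\tau]$ with $(w+1)^{2(w+1)^2}$ colors admits a set of $4w$ elements whose $2w$-element subsets all have the same color. A tower of height $O(w)$ suffices \citep{er}. Let $K$ be the number of subsets of $[\tau]$ of size at most $w$, and set
\[
k=\left\lceil\frac{2\log(2N)}{\delta^2}\right\rceil,
\qquad
T=\left\lceil\frac{K\log N}{\delta^2}\right\rceil .
\]
For each \emph{stage} $i\in[\tau]$, let $\cA_i=\{A\subseteq[i-1]:|A|<w\}$. For $A\in\cA_i$, write $Ai=A\cup\{i\}$.

A \emph{proposal} assigns a $k$-uniform row strategy $x_A$ to every $A\subseteq[\tau]$ with $|A|\le w$, where $x_\emptyset=e_1$. We regard $(x_A)_{A\in\cA_i}$ as the family at stage $i$ and $x_{Ai}$ as the successor of $x_A$. For columns $j,j'$ define
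\begin{equation}\label{eq:M}
M_i(A,j,j')=U(x_{Ai},j)-U(x_A,j)+V(x_A,j')-V(x_A,j).
\end{equation}
This is the total gain at the profile $(x_A,j)$ from two separate deviations, to $x_{Ai}$ and to $j'$.

\begin{definition}
An \emph{objection at stage $i$} is a pair $(\pi,j)$, consisting of a $Kw$-uniform distribution $\pi\in\Delta(\cA_i)$ and a column $j$, such that
\[
\max_{j'\in[N]}\sum_{A\in\cA_i}\pi_A\,M_i(A,j,j')\le6\delta .
\]
\end{definition}

\begin{lemma}[Finding an objection]\label{lem:find}
Given any proposal known to both players, they can find a stage and an objection at that stage with $O_\eps(\log N)$ bits. The procedure inspects $O_\eps(1)$ columns of $U$, and only those rows of $V$ that occur in the proposal.
\end{lemma}

\paragraph{The Protocol}
The players keep public lists $L_1,\dots,L_\tau$ of objections, initially empty, and repeat the following phase.
\begin{enumerate}
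\item For each $i$ and $A\in\cA_i$, the row player forms the distribution
\[
h_{i,A}(r)\;\propto\prod_{(\pi,j)\in L_i}\bigl(1+\delta\,\pi_A U_{rj}\bigr),\qquad r\in[N].
\]
She lets $x_{Ai}$ be the first $k$-uniform strategy, in a fixed order, satisfying
\begin{equation}\label{eq:sparse}
\max_{j\in[N]}\bigl|U(x_{Ai},j)-U(h_{i,A},j)\bigr|\le\delta .
\end{equation}
Such a strategy exists by Lemma~\ref{lem:sample}. She announces the proposal.
\item The players find an objection by Lemma~\ref{lem:find}, say at stage $i$. They append it to $L_i$ and empty $L_{i+1},\dots,L_\tau$.
\item If $L_i$ now has $T$ entries $(\pi^1,j^1),\dots,(\pi^T,j^T)$, they stop and output
\begin{equation}\label{eq:output}
\mu=\frac1T\sum_{t=1}^T\sum_{A\in\cA_i}\pi^t_A\;x_A\otimes e_{j^t}.
\end{equation}
\end{enumerate}

\begin{lemma}[Objections form an equilibrium]\label{lem:output}
The output \eqref{eq:output} satisfies $\Reg_1(\mu)+\Reg_2(\mu)\le9\delta$.
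\end{lemma}

\subsection{Three Players: Small Support Limits Correlation}\label{sec:three}

The hard game combines two parts.

The first is a hide-and-seek game in the style of \citet{althofer}. As in the lower bound of \citet{soleymani}, swap deviations force both the rows and the columns of a joint distribution to be spread out. Given one player's action, another player's action must be spread over $\Omega(\log N)$ values. If the whole support has size $R\log^2N$, any two players then share only $O(\log R)$ bits of information.

The second part is a repeated game with a kibitzer, following \citet{borgs} and \citet{fgk}. Public play uses up this small amount of shared information, after which the kibitzer can exploit any profile that does not encode a fixed point. As observed by \citet{chen}, a deviator faces only two opponents, so pairwise bounds suffice.

\paragraph{Parameters}
Take $L$ and $\theta_0$ from Theorem~\ref{thm:gkp}, and set
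\[
\theta=\frac{\theta_0}{4L^2},\qquad
\rho=\frac1{\lceil4/\theta\rceil},\qquad
\eta=\frac{\theta^2}{100},\qquad
\eps=\frac{\eta}{13},\qquad
H=\left\lceil\frac{\log(512R/\eta)}{\eta^2}\right\rceil .
\]
Let $\Gamma=\{0,\rho,\dots,1\}$, and let $[x]$ denote coordinatewise rounding to $\Gamma$. Let $m=\lfloor\frac14\log_2N\rfloor$. The dimension $d$ is fixed below.

\paragraph{The Repeated Part}
A \emph{move} of player $s\in\{1,2\}$ is a pair $(x^s,y^s)\in\Gamma^d\times\Gamma^d$. It is \emph{truthful} if $y^s=[f_s(x^s)]$. A move of player $3$ is a pair $(\sigma,z)\in\{1,2\}\times\Gamma^d$, and is always called truthful.

In each of $H$ rounds, the players choose moves and then a uniformly random coordinate $c\in[d]$ is drawn. Player $\sigma$ pays player $3$ the amount
\begin{equation}\label{eq:stage}
\bigl(x^\sigma_c-y^{3-\sigma}_c\bigr)^2-\bigl(z_c-y^{3-\sigma}_c\bigr)^2\in[-1,1].
\end{equation}
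The coordinate $c$ and the three \emph{symbols} $(x^1_c,y^1_c)$, $(x^2_c,y^2_c)$ and $(\sigma,z_c)$ are then appended to the public history. The payment depends only on these symbols.

A \emph{table} assigns a move to every history of fewer than $H$ rounds. It is truthful if all its moves are. Let $g_s\in[-1,1]$ be player $s$'s expected average payoff over the $H$ rounds, as a function of the three tables. Then $g_1+g_2+g_3=0$.

The symbols come from an alphabet of constant size. Hence, for an absolute constant $C_0$, there are at most $(C_0d)^{H+1}$ histories and at most $2^{(C_0d)^{H+1}}$ tables per player. We take
\[
d=\bigl\lfloor m^{1/(H+1)}/C_0\bigr\rfloor ,
\]
so there are at most $m$ histories and $2^m$ tables.

\paragraph{The Game}
An action $a_s$ of player $s$ consists of a table, a box $b_s\in[m]$, and a set $S_{st}\subseteq[m]$ for each opponent $t$. Put
\[
\psi_{st}=\one\{b_t\in S_{st}\}-\frac{|S_{st}|}m,
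\qquad
\lambda_s=\sum_{t\ne s}(\psi_{st}-\psi_{ts}).
\]
Then $\lambda_s\in[-4,4]$ and $\lambda_1+\lambda_2+\lambda_3=0$. The utility of player $s$ is
\begin{equation}\label{eq:utility}
u_s=\frac1{13}\Bigl(5+g_s+\lambda_s+3\cdot\one\{\text{the table of $s$ is truthful}\}\Bigr)\in[0,1].
\end{equation}
Only $u_1$ depends on $f_1$, and only $u_2$ depends on $f_2$. Rewarding truthful reports of private data is a device of \citet{br}.

Each player has at most $2^m\cdot m\cdot4^m\le N$ actions, and we pad to $N$ with duplicates. Merging duplicates in a distribution increases neither its support nor its swap regrets, so we ignore them.

For the next two lemmas, let $\mu$ be an $\eps$-CE with support at most $Z=R\log^2N$, and let $N$ be large enough that $m\ge\frac18\log N$. We write $\mu(a_s,a_t)$ and $\mu(a_t\mid a_s)$ for marginal and conditional probabilities. Call a pair of actions $(a_s,a_t)$ of two distinct players \emph{good} if both tables are truthful and
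\begin{equation}\label{eq:good}
\mu(a_s,a_t)\ge\frac\eta Z,\qquad
\mu(a_t\mid a_s)\le\frac2m,\qquad
\mu(a_s\mid a_t)\le\frac2m .
\end{equation}
Let $\nu_{st}$ be the law of $(a_s,a_t)$ under $\mu$, conditioned on being good.

\begin{lemma}[Pairs share little information]\label{lem:dense}
For all $s\ne t$, the pair $(a_s,a_t)$ is good with probability at least $1-9\eta$ under $\mu$. Under $\nu_{st}$ we have $I(a_s;a_t)\le\log(512R/\eta)$.
\end{lemma}

An action is \emph{consistent} with a history $h$ if its table prescribes the symbols recorded for that player in $h$. Let $\nu_{st}^h$ be $\nu_{st}$ conditioned on both actions being consistent with $h$, whenever this event has positive probability. When $\nu_{12}^h$ is defined, put
\[
p^1_h=\E_{\nu_{12}^h}[y^2],\qquad p^2_h=\E_{\nu_{12}^h}[y^1],
\]
where the moves are those prescribed at $h$.

\begin{lemma}[Decoding]\label{lem:decode}
Some history $h$ satisfies
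\begin{equation}\label{eq:check}
\|f_1(p^1_h)-p^2_h\|\le2L\theta
\qquad\text{and}\qquad
\|f_2(p^2_h)-p^1_h\|\le2L\theta .
\end{equation}
\end{lemma}

\subsection{Connecting the Pieces}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Each phase increases the vector $(|L_1|,\dots,|L_\tau|)$ in lexicographic order. Until the protocol stops, this vector lies in $\{0,\dots,T-1\}^\tau$. There are therefore at most $T^\tau=O_\eps(\log^\tau N)$ phases.

A proposal takes $O(Kk\log N)$ bits. By Lemma~\ref{lem:find}, an objection takes $O_\eps(\log N)$ more. The total communication is $O_\eps(\log^{\tau+2}N)$.

By Lemma~\ref{lem:output}, the output is a $9\delta$-CE of the rounded game, and hence an $\eps$-CE of the original game. It uses at most $Kk$ rows and $T$ columns, so its support is $O_\eps(\log^2N)$. Grouping \eqref{eq:output} by $A$ writes it as a mixture of at most $K$ product distributions.
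\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:query}]
Simulate both players, with one change. Initially, and whenever $L_i$ changes, draw each $x_{Ai}$ as the empirical distribution of $k$ samples from $h_{i,A}$. Keep it until $L_i$ changes again.

By Lemma~\ref{lem:sample}, each draw violates \eqref{eq:sparse} with probability at most $(2N)^{-3}$. There are $O_\eps(\log^\tau N)$ draws, so all of them satisfy \eqref{eq:sparse} with probability $1-o(1)$, and the analysis is unchanged.

Computing $h_{i,A}$ requires only the columns of $U$ that appear in objections. By Lemma~\ref{lem:find}, each phase therefore reads $O_\eps(1)$ new columns of $U$ and at most $Kk$ rows of $V$. The total is $O_\eps(N\log^{\tau+1}N)$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Given $f_1$ and $f_2$, the first party simulates players $1$ and $3$, and the second simulates player $2$. Suppose the protocol returns an $\eps$-CE $\mu$ with support at most $Z$.

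For each of the at most $Z$ actions that player $s\in\{1,2\}$ uses under $\mu$, party $s$ announces whether its table is truthful. Both parties now know $\nu_{12}$, and hence all the points $p_h^1,p_h^2$. For each history, each party checks its own inequality in \eqref{eq:check} and sends one bit. By Lemma~\ref{lem:decode}, some $h$ passes both checks. For this history,
\[
\|f_2(f_1(p_h^1))-p_h^1\|
\le L\|f_1(p_h^1)-p_h^2\|+\|f_2(p_h^2)-p_h^1\|
\le4L^2\theta=\theta_0 .
\]
These steps cost $O(Z+m)$ additional bits.

By Theorem~\ref{thm:gkp}, the protocol must use $2^{\Omega(d)}-O(R\log^2N)$ bits. Since $H=O(\log R)$ and $d=\lfloor m^{1/(H+1)}/C_0\rfloor$, this is at least $\exp((\log N)^{c/\log R})$ for an absolute constant $c>0$ and all sufficiently large $N$.
\end{proof}

\section{Detailed Proofs}\label{sec:proofs}

We first record three standard facts.

\begin{lemma}\label{lem:sample}
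Let $x$ be the empirical distribution of $k$ independent samples from $h\in\Delta([N])$. With probability at least $1-(2N)^{-3}$, we have $|U(x,j)-U(h,j)|\le\delta$ for every column $j$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, the failure probability is at most $2Ne^{-2k\delta^2}\le(2N)^{-3}$.
\end{proof}

\begin{lemma}\label{lem:mw}
Let $q^1,\dots,q^T\in[0,1]^N$ and $h^t(r)\propto\prod_{t'<t}(1+\delta q^{t'}(r))$. For every $r\in[N]$,
\[
\sum_t q^t(r)\le\sum_t\langle h^t,q^t\rangle+\delta\sum_t q^t(r)+\frac{\log N}{\delta}.
\]
\end{lemma}
\begin{proof}
The final total weight equals $N\prod_t(1+\delta\langle h^t,q^t\rangle)$ and is at least $\prod_t(1+\delta q^t(r))$. Take logarithms. Then use $u-u^2\le\log(1+u)\le u$ for $u\in[0,1]$, together with $q^t(r)^2\le q^t(r)$.
\end{proof}

\begin{lemma}\label{lem:info}
If $\alpha$ is a function of $a$ and $\beta$ is a function of $b$, then
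\[
I(\alpha;\beta)+I(a;b\mid\alpha,\beta)\le I(a;b).
\]
\end{lemma}
\begin{proof}
The chain rule gives
\[
I(a;b)=I(\alpha;\beta)+I(\alpha;b\mid\beta)+I(a;\beta\mid\alpha)+I(a;b\mid\alpha,\beta),
\]
and every term is nonnegative.
\end{proof}

\subsection{Proofs for Section~\ref{sec:two}}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
The column player maintains sets of columns $J_{\tau+1}\subseteq J_\tau\subseteq\cdots$, starting from $J_{\tau+1}=\{1\}$. The players process the stages in the order $i=\tau,\dots,1$.

For each $j\in J_{i+1}$, the column player announces $j$. The row player replies with the numbers $U(x_{Ai},j)-U(x_A,j)$ for $A\in\cA_i$. These are multiples of $\delta/k$ in $[-1,1]$, so the exchange costs $O_\eps(\log N)$ bits. The column player now knows the matrix $M_i(\cdot,j,\cdot)$, and computes
\[
\min_{\pi\in\Delta(\cA_i)}\max_{j'}\sum_A\pi_AM_i(A,j,j')
=\max_{y\in\Delta([N])}\min_{A\in\cA_i}\sum_{j'}y_{j'}M_i(A,j,j').
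\]

If this value is at most $4\delta$, she rounds an optimal $\pi$ to a $Kw$-uniform distribution within $\ell_1$ distance $\delta$. Since $|M_i|\le2$, the result is an objection. She announces it and the procedure ends.

Otherwise she chooses an optimal $y$ and calls it $G_i(j)$. By Carath\'eodory's theorem in $\mathbb{R}^{\cA_i}$, she may choose it with support at most $K+1$. It satisfies
\begin{equation}\label{eq:valid}
U(x_{Ai},j)-U(x_A,j)+V(x_A,G_i(j))-V(x_A,j)>4\delta
\qquad\text{for all }A\in\cA_i .
\end{equation}
After processing all of $J_{i+1}$, she lets $J_i$ be the union of $J_{i+1}$ and the supports of the distributions $G_i(j)$.

Every $J_i$ has at most $(K+2)^\tau$ elements, which gives the claimed costs. It remains to prove that the procedure finds an objection. Suppose it does not.

\emph{Composing the responses.}
Extend each $G_i$ linearly to distributions on $J_{i+1}$. For $B\subseteq[\tau]$, define $y_B$ by $y_\emptyset=e_1$ and
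\[
y_{\{i\}\cup B}=G_i(y_B)\qquad\text{whenever $i$ is smaller than every element of $B$.}
\]
By induction, $y_B$ is supported on $J_{i+1}$ for every such $i$, so the definition makes sense. Averaging \eqref{eq:valid} over $j\sim y_B$ gives
\begin{equation}\label{eq:words}
U(x_{Ai},y_B)-U(x_A,y_B)+V(x_A,y_{\{i\}\cup B})-V(x_A,y_B)>4\delta
\end{equation}
for all $A\in\cA_i$ and $B\subseteq\{i+1,\dots,\tau\}$.

\emph{Applying Ramsey's theorem.}
Color each set $\{s_1<\dots<s_{2w}\}\subseteq[\tau]$ by the values
\[
U\bigl(x_{\{s_1,\dots,s_a\}},y_{\{s_{a+1},\dots,s_{a+b}\}}\bigr),
\quad
V\bigl(x_{\{s_1,\dots,s_a\}},y_{\{s_{a+1},\dots,s_{a+b}\}}\bigr),
\qquad 0\le a,b\le w,
\]
each rounded down to a multiple of $\delta$. This uses at most $(w+1)^{2(w+1)^2}$ colors. Hence there is a monochromatic set $\{i_1<\dots<i_{4w}\}$. Denote its rounded values by $u(a,b),v(a,b)\in[0,1]$.

Let $A,B\subseteq\{i_1,\dots,i_{2w}\}$ have size at most $w$, with every element of $A$ below every element of $B$. We can extend $A\cup B$ to a $2w$-element set using $i_{2w+1},\dots,i_{4w}$. Therefore
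\[
0\le U(x_A,y_B)-u(|A|,|B|)<\delta,
\qquad
0\le V(x_A,y_B)-v(|A|,|B|)<\delta .
\]

For $0\le a,b<w$, apply \eqref{eq:words} with $A=\{i_1,\dots,i_a\}$, $i=i_{a+1}$ and $B=\{i_{a+2},\dots,i_{a+b+1}\}$. This gives
\[
u(a+1,b)-u(a,b)+v(a,b+1)-v(a,b)>2\delta .
\]
Sum over all $w^2$ pairs $(a,b)$. The left side telescopes to at most $2w$, while the right side is $2\delta w^2=2w$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
Let $i$ be the stage at which the protocol stops. The list $L_i$ is emptied whenever an earlier list changes. Thus $L_1,\dots,L_{i-1}$ were fixed while the $T$ entries of $L_i$ were collected. These earlier lists determine the strategies $x_A$ for $A\in\cA_i$, so those strategies were fixed as well.

Let $h_A^t$ and $x_{Ai}^t$ be the values of $h_{i,A}$ and $x_{Ai}$ when the $t$-th objection was found. Write $\bar x^t=\sum_A\pi_A^tx_A$.

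Revealing $t$ to the column player can only increase her gain from deviating. Hence
\begin{equation}\label{eq:col}
\Reg_2(\mu)\le\frac1T\sum_t\max_{j'}\bigl(V(\bar x^t,j')-V(\bar x^t,j^t)\bigr).
\end{equation}
Conditional on $A$, the row and the column are independent under $\mu$. Revealing $A$ to the row player therefore gives
\begin{equation}\label{eq:row}
\Reg_1(\mu)\le\frac1T\sum_A\Bigl(\max_r\sum_t\pi_A^tU_{rj^t}-\sum_t\pi_A^tU(x_A,j^t)\Bigr).
\end{equation}

For each $A$, the distributions $h_A^t$ are those of Lemma~\ref{lem:mw} for the rewards $q^t(r)=\pi_A^tU_{rj^t}\le\pi_A^t$. Combining that lemma with \eqref{eq:sparse},
\[
\max_r\sum_t\pi_A^tU_{rj^t}
\le\sum_t\pi_A^t\bigl(U(x_{Ai}^t,j^t)+2\delta\bigr)+\frac{\log N}\delta .
\]
Substitute this into \eqref{eq:row} and add \eqref{eq:col}. Writing $M_i^t$ for \eqref{eq:M} at the time of the $t$-th objection, we obtain
\[
\Reg_1(\mu)+\Reg_2(\mu)
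\le\frac1T\sum_t\max_{j'}\sum_A\pi_A^tM_i^t(A,j^t,j')+2\delta+\frac{K\log N}{\delta T}.
\]
The first term is at most $6\delta$ by the definition of an objection. The last is at most $\delta$ by the choice of $T$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:three}}

By \eqref{eq:utility} and $\eta=13\eps$, no swap deviation of player $s$ increases the expectation of
\[
g_s+\lambda_s+3\cdot\one\{\text{the table of $s$ is truthful}\}
\]
by more than $\eta$. Changing a player's table does not affect $\lambda_s$. Changing her box and sets affects only $\lambda_s$.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Replacing an untruthful table by a truthful one gains $3$ and loses at most $2$. Each player's table is therefore untruthful with probability at most $\eta$.

Let $\Delta_{st}$ be the expectation, over $a_s$, of the total variation distance between the law of $b_t$ given $a_s$ and the uniform distribution on $[m]$. Consider the following deviation of player $s$. She keeps her table, draws a fresh uniform box, and chooses each $S_{st}$ optimally given her recommended action.

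After this deviation, $\E\psi_{ts}=0$ and $\E\psi_{st}=\Delta_{st}$. Hence
\[
\sum_{t\ne s}\Delta_{st}\le\E_\mu\lambda_s+\eta .
\]
Summing over $s$ and using $\sum_s\lambda_s=0$ gives
\begin{equation}\label{eq:tv}
\sum_s\sum_{t\ne s}\Delta_{st}\le3\eta .
\end{equation}

For any distribution on $[m]$, the boxes of probability above $2/m$ have total mass at most twice its distance from uniform. Since $\mu(a_t\mid a_s)\le\mu(b_t\mid a_s)$, the second condition in \eqref{eq:good} fails with probability at most $2\Delta_{st}$. Likewise, the third fails with probability at most $2\Delta_{ts}$.

The pair $(a_s,a_t)$ takes at most $Z$ values, so the first condition fails with probability at most $\eta$. Together with \eqref{eq:tv} and truthfulness, the pair fails to be good with probability at most $6\eta+\eta+2\eta=9\eta$.

For a good pair,
\[
\frac{\mu(a_s,a_t)}{\mu(a_s)\mu(a_t)}
=\frac{\mu(a_s\mid a_t)\,\mu(a_t\mid a_s)}{\mu(a_s,a_t)}
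\le\frac{4Z}{\eta m^2}\le\frac{256R}\eta .
\]
Since $9\eta\le1/2$, conditioning on goodness at most doubles probabilities. Thus $\nu_{st}$ is pointwise at most $512R/\eta$ times a product distribution. Mutual information is the minimum relative entropy to a product distribution, so $I(a_s;a_t)\le\log(512R/\eta)$ under $\nu_{st}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Suppose no history satisfies \eqref{eq:check}. We construct a deviation for each player and show that they cannot all be unprofitable.

\emph{Step 1: reduction to independent opponents.}
Fix a player $s$ and a table $\xi$ for her. Let $t,t'$ be her opponents, and draw their actions from $\nu=\nu_{tt'}$. Let $h_\ell$ be the history before round $\ell$, and let $h_{H+1}$ be the complete history.

The coordinates are independent of the actions, and player $s$'s symbols are determined by the preceding history and the current coordinate. Hence the conditional law of $(a_t,a_{t'})$ given $h_\ell=h$ is $\nu^h$.

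Let $c_\ell$ be the coordinate in round $\ell$, and let $\alpha_\ell,\beta_\ell$ be the opponents' symbols. Given $(h_\ell,c_\ell)$, the symbol $\alpha_\ell$ is a function of $a_t$ and $\beta_\ell$ is a function of $a_{t'}$. Lemma~\ref{lem:info} gives
\[
I(\alpha_\ell;\beta_\ell\mid h_\ell,c_\ell)
\le I(a_t;a_{t'}\mid h_\ell)-I(a_t;a_{t'}\mid h_{\ell+1}).
\]
By Lemma~\ref{lem:dense}, these terms sum to at most $\log(512R/\eta)\le\eta^2H$.

Consider the distance $\TV$ between the conditional law of $(\alpha_\ell,\beta_\ell)$ given $(h_\ell,c_\ell)$ and the product of its marginals. By Pinsker's and Jensen's inequalities, its average over rounds, histories and coordinates is at most $\eta$.

Let $\tilde g_s(h)$ be player $s$'s expected payoff in one round when she uses the move $\xi(h)$ and the opponents' actions are drawn \emph{independently} from the two marginals of $\nu^h$. The payoff in a round lies in $[-1,1]$ and depends only on the symbols. Therefore
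\[
\E_\nu\, g_s(\xi,a_{-s})\ge\min_h\tilde g_s(h)-2\eta ,
\]
where $h$ ranges over the histories for which $\nu^h$ is defined. By Lemma~\ref{lem:dense}, the law of the opponents' actions under $\mu$ is within distance $9\eta$ of $\nu$. Hence
\begin{equation}\label{eq:transfer}
\E_\mu\, g_s(\xi,a_{-s})\ge\min_h\tilde g_s(h)-20\eta .
\end{equation}

\emph{Step 2: players $1$ and $2$ lose almost nothing.}
Let $s\in\{1,2\}$. At a history $h$ for which $\nu^h$ is defined, let $\bar y$ be the mean of $y^{3-s}$ under $\nu^h$. Define $\xi_s(h)$ to be the truthful move with $x^s=[\bar y]$. At other histories, use any truthful move.

If $(\sigma,z)$ is independent of $y^{3-s}$, the expected payment of player $s$ under \eqref{eq:stage} is
\[
\E\Bigl[\one\{\sigma=s\}\bigl(\|[\bar y]-\bar y\|^2-\|z-\bar y\|^2\bigr)\Bigr]\le\rho^2 .
\]
Thus $\tilde g_s(h)\ge-\rho^2$.

\emph{Step 3: player $3$ gains a constant.}
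Fix a history $h$ for which $\nu_{12}^h$ is defined. Under $\nu_{12}^h$, both moves are truthful. If $\E\|x^s-p_h^s\|^2\le\theta^2$ for some $s\in\{1,2\}$, then
\[
\|f_s(p_h^s)-p_h^{3-s}\|
\le\E\|f_s(p_h^s)-y^s\|
\le L\,\E\|p_h^s-x^s\|+\rho
\le2L\theta .
\]
Since \eqref{eq:check} fails at $h$, some $\sigma\in\{1,2\}$ must satisfy $\E\|x^\sigma-p_h^\sigma\|^2>\theta^2$. Define $\xi_3(h)=(\sigma,[p_h^\sigma])$. At other histories, use any move.

The mean of $y^{3-\sigma}$ is $p_h^\sigma$. Against independent opponents, we therefore have
\[
\tilde g_3(h)=\E\|x^\sigma-p_h^\sigma\|^2-\|[p_h^\sigma]-p_h^\sigma\|^2\ge\theta^2-\rho^2 .
\]

\emph{Step 4: the contradiction.}
Applying \eqref{eq:transfer} to the three tables gives
\[
\sum_{s=1}^3\E_\mu\, g_s(\xi_s,a_{-s})\ge\theta^2-3\rho^2-60\eta .
\]
On the other hand, player $s$ may replace her table by $\xi_s$ and keep her box and sets. Since $\xi_s$ is truthful, the equilibrium condition implies
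\[
\E_\mu\, g_s(\xi_s,a_{-s})\le\E_\mu\, g_s(a)+\eta .
\]
Summing over $s$ and using $g_1+g_2+g_3=0$, we obtain $\theta^2\le3\rho^2+63\eta$. But $\rho\le\theta/4$ and $\eta=\theta^2/100$, so
\[
3\rho^2+63\eta\le\Bigl(\frac3{16}+\frac{63}{100}\Bigr)\theta^2<\theta^2 .
\]
This contradiction proves the lemma.
\end{proof}

\end{document}
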